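\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\net}{\operatorname{net}}
\newcommand{\cS}{\mathcal{S}}

\title{Visibility graphs without small clique covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $n$ disjoint segments in the plane, in general position, such that every cover of their visibility graph by cliques and bicliques has total size $\Omega(n^2/\log n)$. This is best possible, and it closes the gap left by Agarwal, Alon, Aronov and Suri in 1994. More generally, for all $30n\le m\le 2n^2$, we show that the largest cover needed by a visibility graph with at most $n$ segments and $m$ edges has order $m\log(4n^2/m)/\log n$. Thus, at every density, visibility graphs are as hard to cover as arbitrary graphs, up to a constant factor.
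\end{abstract}

\maketitle

\section{Introduction}

A complete bipartite graph with parts $X$ and $Y$, or \emph{biclique}, has $|X||Y|$ edges but can be stored by listing $|X|+|Y|$ vertices. A \emph{clique cover} of a graph $G$ is a family of cliques and bicliques contained in $G$ that covers every edge. Its \emph{size} is the sum of the numbers of vertices of its members, and we write $\cc(G)$ for the smallest size of a clique cover. It is classical that
\begin{equation}\label{eq:general}
\cc(G)=O(n^2/\log n)
\end{equation}
for every graph $G$ on $n$ vertices \cite{CES,Lup,Tuza}, and a counting argument shows that this is sharp for almost all graphs. Logarithms are to base $2$ throughout.

Many graphs that arise in geometry have far smaller covers. Agarwal, Alon, Aronov and Suri \cite{AAAS} asked whether this is true of visibility graphs. Given a finite set $\cS$ of pairwise disjoint closed segments in the plane, the \emph{visibility graph} $V(\cS)$ has the endpoints of the segments as its vertices. Two of them are adjacent if they are the ends of a member of $\cS$, or if the open segment between them meets no member of $\cS$. Such a graph is determined by $4n$ real coordinates, where $n=|\cS|$, and there are far too few of them for the counting argument to apply. Writing $f(n)$ for the maximum of $\cc(V(\cS))$ over all sets of $n$ segments, the authors of \cite{AAAS} nevertheless proved that
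\begin{equation}\label{eq:gap}
\Omega\Big(\frac{n^2}{\log^2 n}\Big)\le f(n)\le O\Big(\frac{n^2}{\log n}\Big).
\end{equation}
We show that the upper bound is the truth. We say that $\cS$ is in \emph{general position} if no three endpoints are collinear.

\begin{theorem}\label{thm:main}
We have $f(n)=\Theta(n^2/\log n)$. The lower bound is attained by segments in general position.
\end{theorem}

For sparser graphs, Feder and Motwani \cite{FM} refined \eqref{eq:general} to a bound in terms of the number of edges. Visibility graphs attain this bound as well. Let $f(n,m)$ be the maximum of $\cc(V(\cS))$ over all sets $\cS$ of at most $n$ segments whose visibility graph has at most $m$ edges.

\begin{theorem}\label{thm:density}
There are constants $C,c>0$ such that, for all sufficiently large $n$ and all $30n\le m\le 2n^2$,
\[
c\,\frac{m\log(4n^2/m)}{\log n}\le f(n,m)\le C\,\frac{m\log(4n^2/m)}{\log n}.
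\]
The lower bound is attained by segments in general position.
\end{theorem}

One might hope to save space by allowing the bicliques to share parts of their descriptions. A \emph{network} for $G$ is a directed acyclic graph with a source $v^-$ and a sink $v^+$ for each vertex $v$ of $G$, and any number of other nodes, in which there is a path from $u^-$ to $v^+$ exactly when $uv$ is an edge of $G$. Let $\net(G)$ be the least number of arcs in a network for $G$. The same examples show that networks save at most the square of the factor saved by clique covers.

\begin{theorem}\label{thm:network}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all $30n\le m\le 2n^2$, there is a set $\cS$ of at most $n$ segments in general position such that $V(\cS)$ has at most $m$ edges and
\[
\net(V(\cS))\ge c\,m\Big(\frac{\log(4n^2/m)}{\log n}\Big)^2.
\]
\end{theorem}

In particular, if $m\le n^{2-\varepsilon}$ for a fixed $\varepsilon>0$, then in the worst case neither representation improves on the list of edges by more than a constant factor.

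The link between this problem and additive combinatorics is due to \cite{AAAS}. Place points at integer heights on two parallel lines, and put obstacles halfway between the lines. Whether the $i$th point on one side sees the $j$th point on the other then depends only on whether $i+j$ belongs to a set $T$ that we may choose. Bicliques correspond to sumsets
\[
A+B=\{a+b:a\in A,\ b\in B\}
\]
contained in $T$, so one wants a large set $T$ that contains no sumset with two large summands. The lower bound in \eqref{eq:gap} comes from a random set, in which summands of size $O(\log^2 n)$ were excluded.

Sumsets in random sets have since been studied extensively, mostly in the language of random Cayley graphs. Green \cite{Green} obtained the bound $O(\log n)$ when $A=B$, by counting sets according to their Fre\u{\i}man dimension. Konyagin and Shkredov \cite{KS} treated two different summands, losing a power of $\log\log n$, and Conlon, Fox, Pham and Yepremyan \cite{CFPY} obtained $O(\log n\log\log n)$ for cliques in random Cayley graphs on arbitrary groups. Recently, Dahia, Marciano and Souza \cite{DMS} found the correct order for two summands, with the correct dependence on the density of $T$; see also Li \cite{Li} for related estimates in abelian groups.

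The theorem of \cite{DMS} is the only deep ingredient in our proofs, and the deduction from it is elementary. Theorem~\ref{thm:main} comes from inserting it into the three-line construction of \cite{AAAS}. For Theorems~\ref{thm:density} and~\ref{thm:network} we must also control the total number of edges, since points that lie nearly on a line may see each other once they are moved into general position. We do this by replacing the points with long horizontal segments whose ends lie on parabolas, so that they shield one another.

In Section~\ref{sec:upper} we give a short proof of the upper bound. We choose the set $T$ in Section~\ref{sec:sets}, construct the segments in Section~\ref{sec:geometry}, and prove the three theorems in Section~\ref{sec:proof}. Section~\ref{sec:remarks} contains some concluding remarks.

\section{A small cover for every graph}\label{sec:upper}

In this section we prove the following form of the bound of Feder and Motwani \cite{FM}. We include the standard argument for completeness.

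\begin{lemma}\label{lem:upper}
Let $N$ be sufficiently large and let $1\le m\le N^2/2$. Every graph $G$ with at most $N$ vertices and at most $m$ edges satisfies
\[
\cc(G)\le 200\,\frac{m\log(N^2/m)}{\log N}.
\]
\end{lemma}

\begin{proof}
Adding isolated vertices, we may assume that $G$ has $N$ vertices. Let $\delta=m/N^2$ and $\ell=\log(1/\delta)\ge1$. If $\ell\ge(\log N)/20$, then the cover by single edges has size at most $2m\le 40m\ell/\log N$. Otherwise, set
\[
r=\Big\lfloor\frac{\log N}{20\ell}\Big\rfloor\ge\frac{\log N}{40\ell}
\qquad\text{and}\qquad s=\lceil r/\delta\rceil\le 2r/\delta .
\]
Since $1/\delta<N^{1/20}$, we have $s\le N$. We can therefore partition the vertices into
\[
g=\lceil N/s\rceil\le 2\delta N/r
\]
groups of size at most $s$.

For every vertex $v$ and every group, split the neighbours of $v$ in that group into pieces of size exactly $r$ and at most one smaller nonempty piece. Call these the pieces of $v$. For each set $X$ that occurs as a piece, let $Y_X$ be the set of vertices that have $X$ as a piece. The bicliques with parts $X$ and $Y_X$ cover $G$, and
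\begin{equation}\label{eq:Y}
\sum_X|Y_X|\le\frac{2m}{r}+Ng\le\frac{4m}{r}.
\end{equation}
The number of subsets of size at most $r$ of a given group is at most
\[
(es/r)^r\le(2e/\delta)^r\le 2^{4\ell r}\le N^{1/5}.
\]
Hence, using $r\le\log N$,
\begin{equation}\label{eq:X}
\sum_X|X|\le grN^{1/5}\le 2mN^{-4/5}\le\frac mr .
\end{equation}
Adding \eqref{eq:Y} and \eqref{eq:X} gives $\cc(G)\le 5m/r\le 200m\ell/\log N$.
\end{proof}

\section{A set of prescribed size with no large sumset}\label{sec:sets}

The next lemma supplies the gaps through which the two sides of our configuration will see each other. We write $[N]=\{1,\dots,N\}$.

\begin{lemma}\label{lem:sets}
There is a constant $C_1\ge1$ such that the following holds for all sufficiently large $N$ and all integers $1\le h\le N/2$. There is a set $T\subseteq\{2,\dots,2N\}$ of size $h$ such that
\begin{enumerate}
\item[(i)] at least $hN/2$ pairs $(i,j)\in[N]^2$ satisfy $i+j\in T$;
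\item[(ii)] if $A,B\subseteq[N]$ and $A+B\subseteq T$, then
\[
\min\{|A|,|B|\}\le C_1\,\frac{\log N}{\log(N/h)}.
\]
\end{enumerate}
\end{lemma}

We deduce it from the following result, which is the case $\gamma=1$, $c=1/2$ of \cite[Theorem~1.1]{DMS}.

\begin{theorem}[Dahia, Marciano and Souza]\label{thm:DMS}
There is $\alpha>0$ such that the following holds for all sufficiently large $N$. For every $N^{-\alpha}<\delta\le1/2$, some set $S\subseteq[N]$ with $|S|\ge\delta N$ contains no sumset $A+B$ of sets of positive integers with
\[
\min\{|A|,|B|\}\ge\frac{4\log N}{\log(1/\delta)}.
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
We may assume that $\alpha\le1$. Let $\delta=\max\{h/N,N^{-\alpha/2}\}$, so that $N^{-\alpha}<\delta\le1/2$ for large $N$, and
\begin{equation}\label{eq:delta}
\log(1/\delta)\ge\frac\alpha2\log(N/h).
\end{equation}
The set given by Theorem~\ref{thm:DMS} has at least $h$ elements. Let $S$ consist of exactly $h$ of them, and put $T=S+\lceil N/2\rceil$.

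Every $t\in T$ satisfies $|t-N-1|\le N/2$. It therefore has $N-|t-N-1|\ge N/2$ representations as a sum of two elements of $[N]$, which proves (i).

For (ii), suppose that $A$ and $B$ are nonempty and $A+B\subseteq T$. Set
\[
A'=A-\min A+1\qquad\text{and}\qquad B'=B+\min A-1-\lceil N/2\rceil .
\]
Then $A'+B'\subseteq S$ and $\min A'=1$, so $\min B'\ge0$. Applying Theorem~\ref{thm:DMS} to $A'$ and $B'\setminus\{0\}$, and using \eqref{eq:delta}, we obtain
\[
\min\{|A|,|B|\}\le1+\frac{4\log N}{\log(1/\delta)}\le\Big(1+\frac8\alpha\Big)\frac{\log N}{\log(N/h)}.\qedhere
\]
\end{proof}

\section{A visibility graph that records sums}\label{sec:geometry}

We now realize the relation $i+j\in T$ inside a visibility graph that has few other edges.

\begin{lemma}\label{lem:geometry}
Let $N\ge2$, and let $T\subseteq\{2,\dots,2N\}$ have size $h$, where $1\le h\le N/2$. There is a set $\cS$ of at most $3N$ disjoint segments in general position, with distinct endpoints $p_1,\dots,p_N,q_1,\dots,q_N$, such that
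\begin{enumerate}
\item[(i)] $p_iq_j$ is an edge of $V(\cS)$ if and only if $i+j\in T$;
\item[(ii)] $V(\cS)$ has at most $71hN$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We first give a configuration that is not in general position, and perturb it at the end. Let $\eta=1/(10N^3)$. For $i\in[N]$, let $L_i$ be the horizontal segment with endpoints
\[
p_i'=(-2+\eta i^2,\,2i)\qquad\text{and}\qquad p_i=(-1-\eta i^2,\,2i).
\]
Let $R_i$ be its reflection in the $y$-axis, with corresponding endpoints $q_i'$ and $q_i$. We call $p_i,q_i$ the \emph{inner} endpoints and $p_i',q_i'$ the \emph{outer} endpoints at \emph{level} $i$. The \emph{wall} is the set
\[
\{0\}\times\Big([0,2N+1]\setminus\bigcup_{t\in T}\big(t-\tfrac14,\,t+\tfrac14\big)\Big),
\]
which consists of $h+1$ disjoint closed segments. Let $\cS$ consist of these segments together with all $L_i$ and $R_i$, so that $|\cS|=2N+h+1\le3N$. We examine three kinds of pairs of endpoints.

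\smallskip
\emph{Inner endpoints on opposite sides.} The segment $p_iq_j$ has slope at most $N$ in absolute value. Its part in the half-plane $x\le-1$ has width at most $\eta N^2$, and hence height at most $\eta N^3=1/10$. Thus it meets no $L_l$ with $l\ne i$, and it meets $L_i$ only at $p_i$. The same holds on the right. It crosses the $y$-axis at height
\[
i+j+2(j-i)\Big(\frac{1+\eta i^2}{2+\eta i^2+\eta j^2}-\frac12\Big),
\]
which differs from $i+j$ by at most $\eta N^3/2=1/20$. So it misses the wall if $i+j\in T$, and crosses the interior of a wall segment otherwise. This proves (i), and there are at most $hN$ edges of this kind.

\smallskip
\emph{Endpoints on the same side.} Consider endpoints on the left at levels $i$ and $l\ge i+2$. We claim that the segment between them crosses the interior of $L_{i+1}$. Let
\[
\tau=\frac1{l-i}\in\Big[\frac1N,\frac12\Big]\qquad\text{and}\qquad u=(1-\tau)i^2+\tau l^2 .
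\]
By strict convexity, $(i+1)^2<u\le N^2$. The segment reaches height $2(i+1)$ a fraction $\tau$ of the way along. Its $x$-coordinate there is $-1-\eta u$ if both endpoints are inner, and $-2+\eta u$ if both are outer. If there is one of each kind, the $x$-coordinate is within $\eta N^2=1/(10N)$ of $-1-\tau$ or of $-2+\tau$. In every case it lies strictly between $-2+\eta(i+1)^2$ and $-1-\eta(i+1)^2$, as claimed.

Hence endpoints on the left can be adjacent only if their levels are equal or consecutive. This leaves at most $5N$ edges on each side.

\smallskip
\emph{An outer endpoint and an endpoint on the opposite side.} Consider $p_i'$ and an endpoint $w$ on the right at level $j$, where $|j-i|\ge5$. Let $l\in\{i-1,i+1\}$ be the next level from $i$ in the direction of $j$. The $x$-coordinates of $p_i'$ and $w$ differ by between $2$ and $4$. When the segment $p_i'w$ reaches height $2l$, it has therefore moved to the right by between $2/N$ and $4/5$. Since $\eta N^2=1/(10N)\le1/20$, it crosses the interior of $L_l$ there.

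So $p_i'$ is adjacent to endpoints on the right at no more than nine levels. By symmetry, there are at most $36N$ edges of this kind.

\smallskip
Every remaining edge contains an endpoint of the wall. There are $2(h+1)\le4h$ such endpoints and at most $6N$ vertices in total, so there are at most $24hN$ of these edges. Altogether, the number of edges is at most
\[
hN+10N+36N+24hN\le71hN.
\]

Finally, each pair that we showed to be non-adjacent is blocked by a transversal crossing with the interior of a member of $\cS$. Each segment $p_iq_j$ with $i+j\in T$ has positive distance from all members of $\cS$ other than $L_i$ and $R_j$. It points strictly to the right at $p_i$ and strictly to the left at $q_j$, that is, away from these two segments. All of these properties, and the disjointness of the segments, survive a sufficiently small perturbation of the endpoints. We choose such a perturbation in general position.
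\end{proof}

\section{Proof of Theorems \ref{thm:density}, \ref{thm:network} and \ref{thm:main}}\label{sec:proof}

It remains to turn the absence of large bicliques into lower bounds. The first part of the next lemma is the counting argument used in \cite{AAAS}, and the second is due to Nechiporuk (see \cite{JS}).

\begin{lemma}\label{lem:count}
Let $k\ge1$, and let $P$ and $Q$ be disjoint sets of vertices of a graph $G$, with $e$ edges between them. Suppose that $\min\{|X|,|Y|\}\le k$ whenever $X\subseteq P$, $Y\subseteq Q$ and every vertex of $X$ is adjacent to every vertex of $Y$. Then
\[
\cc(G)\ge e/k\qquad\text{and}\qquad\net(G)\ge e/k^2 .
\]
\end{lemma}

\begin{proof}
Any $X$ and $Y$ as in the statement satisfy $|X||Y|\le k(|X|+|Y|)$. For a clique with vertex set $Z$, apply this to the pair $(Z\cap P,Z\cap Q)$. For a biclique with parts $Z_1$ and $Z_2$, apply it to both $(Z_1\cap P,Z_2\cap Q)$ and $(Z_2\cap P,Z_1\cap Q)$. In either case, a member of a cover with $z$ vertices contains at most $kz$ of the edges between $P$ and $Q$. Hence $\cc(G)\ge e/k$.

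Now fix a network for $G$. For a node $w$, let $X_w$ be the set of $p\in P$ such that $w$ is reachable from $p^-$. Let $Y_w$ be the set of $q\in Q$ such that $q^+$ is reachable from $w$. Every vertex of $X_w$ is adjacent to every vertex of $Y_w$, so one of these two sets has size at most $k$.

Given an edge $pq$ with $p\in P$ and $q\in Q$, choose a path from $p^-$ to $q^+$. Let $w'$ be its first node with $|X_{w'}|>k$, or let $w'=q^+$ if there is none. Since $X_{p^-}=\{p\}$, the node $w'$ has a predecessor $w$ on the path. We have $|X_w|\le k$ by the choice of $w'$. We also have $|Y_{w'}|\le k$, because either $|X_{w'}|>k$ or $Y_{w'}=\{q\}$. Assign $pq$ to the arc $ww'$. As $(p,q)\in X_w\times Y_{w'}$, each arc receives at most $k^2$ edges, and so $\net(G)\ge e/k^2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:density} and~\ref{thm:network}]
A visibility graph of at most $n$ segments has at most $2n$ vertices. The upper bound in Theorem~\ref{thm:density} therefore follows from Lemma~\ref{lem:upper}.

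For the lower bounds, let
\[
N=\lfloor n/3\rfloor\qquad\text{and}\qquad h=\Big\lfloor\frac m{80N}\Big\rfloor .
\]
For large $n$ we have $90N\le m\le2n^2\le20N^2$, and hence
\begin{equation}\label{eq:parameters}
1\le h\le\frac N4,\qquad hN\ge\frac m{160},\qquad\frac Nh\ge\frac{80N^2}{m}\ge\frac{4n^2}{m}.
\end{equation}
Take $T$ from Lemma~\ref{lem:sets} and $\cS$ from Lemma~\ref{lem:geometry}. Then $\cS$ has at most $n$ segments, it is in general position, and $V(\cS)$ has at most $71hN\le m$ edges.

Let $P=\{p_1,\dots,p_N\}$ and $Q=\{q_1,\dots,q_N\}$. By part (i) of each of these two lemmas and \eqref{eq:parameters}, the number of edges between $P$ and $Q$ is
\[
e\ge hN/2\ge m/320.
\]
If $p_i$ is adjacent to $q_j$ for all $i\in A$ and $j\in B$, then $A+B\subseteq T$. By Lemma~\ref{lem:sets}(ii) and \eqref{eq:parameters}, the hypothesis of Lemma~\ref{lem:count} thus holds with
\[
k=C_1\,\frac{\log N}{\log(N/h)}\le C_1\,\frac{\log n}{\log(4n^2/m)}.
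\]
That lemma now gives
\[
\cc(V(\cS))\ge\frac{m\log(4n^2/m)}{320\,C_1\log n}
\qquad\text{and}\qquad
\net(V(\cS))\ge\frac m{320\,C_1^2}\Big(\frac{\log(4n^2/m)}{\log n}\Big)^2,
\]
as required.
\end{proof}

Theorem~\ref{thm:main} is the densest case.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every visibility graph of $n$ segments has at most $\binom{2n}2\le2n^2$ edges, so the upper bound follows from Theorem~\ref{thm:density} with $m=2n^2$.

The same theorem gives a set $\cS$ of at most $n$ segments in general position with $\cc(V(\cS))=\Omega(n^2/\log n)$. Add disjoint segments outside the convex hull of $\cS$, keeping general position, until there are exactly $n$. The new visibility graph contains $V(\cS)$ as an induced subgraph. A clique cover restricts to a clique cover of any induced subgraph without increasing in size, so the lower bound is preserved.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

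Theorem~\ref{thm:density} determines the order of the worst clique cover of a visibility graph at every density. For networks our bounds match only when $m\le n^{2-\varepsilon}$ with $\varepsilon$ fixed. In the dense case, Theorem~\ref{thm:network} gives $\Omega(n^2/\log^2n)$, while the bicliques in the proof of Lemma~\ref{lem:upper} yield a network with $O(n^2/\log n)$ arcs.

\begin{question}
Are there visibility graphs of $n$ segments for which every network has $\Omega(n^2/\log n)$ arcs?
\end{question}

A better choice of $T$ cannot answer this through Lemma~\ref{lem:count}. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, every graph of positive density on $n$ vertices contains a biclique with both parts of size $\Omega(\log n)$, so the lemma never gives more than $O(n^2/\log^2n)$ for such a graph. For random graphs the last logarithmic factor is gained by counting networks. That argument is not available here, since our graphs are determined by the $O(n)$ bits that specify $T$.

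\end{document}
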